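\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Teich}{\mathcal{T}_+}
\newcommand{\dTeich}{\widetilde{\mathcal{T}}_+}
\newcommand{\Cell}{\mathring{\mathcal{C}}}
\newcommand{\clCell}{\mathcal{C}}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cited}{Theorem}

\begin{document}

\title{Triangle inequalities and the moduli space of strictly convex\\ projective structures on the once-punctured torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haraway and Tillmann proved that the convex hull construction of Cooper and Long cuts the moduli space of marked strictly convex projective structures of finite volume on the once-punctured torus into cells. We give a short proof by hand. When four of the six coordinates are held fixed, the convexity conditions become three weighted triangle inequalities, and so each top-dimensional cell is the region between two graphs. The same linearisation gives a one-page proof of the theorem of Haraway, L\"owe, Tate and Tillmann that the construction yields cells for every punctured surface.
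\end{abstract}

\section{Introduction}

The Teichm\"uller space of a punctured surface, once a weight is attached to each puncture, has a cell decomposition that is invariant under the mapping class group and whose cells are indexed by the ways of cutting the surface into ideal polygons. Constructions can be found in Harer~\cite{Harer}, Bowditch and Epstein~\cite{BE}, and Penner~\cite{Penner}. The last of these sorts decorated hyperbolic structures by the combinatorics of a convex hull in Minkowski space, introduced by Epstein and Penner~\cite{EP}.

Cooper and Long~\cite{CL} showed that this convex hull is also available for strictly convex projective structures of finite volume. They left open whether the resulting pieces of moduli space are cells. Haraway and Tillmann~\cite{HT} proved that they are for the once-punctured torus and the thrice-punctured sphere. For the torus, they compute the holonomy by computer algebra, assemble each codimension-one cell from three semi-algebraic pieces, and separate these cells from one another by a cylindrical algebraic decomposition. Haraway, L\"owe, Tate and Tillmann~\cite{HLTT} then treated all punctured surfaces using the $\mathcal{A}$--coordinates of Fock and Goncharov~\cite{FG06}. They slice the piece belonging to a triangulation into star-shaped sets, and give a second, more involved argument for the remaining pieces.

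This paper rests on one observation. In $\mathcal{A}$--coordinates, each triangle carries one parameter and each edge carries two. \emph{If the triangle parameters and the ratio of the two parameters on each edge are held fixed, then all convexity conditions are linear.} On the once-punctured torus they read
\[
x_0\le m_{01}x_1+m_{02}x_2,\qquad
x_1\le m_{10}x_0+m_{12}x_2,\qquad
x_2\le m_{20}x_0+m_{21}x_1,
\]
with positive weights satisfying $m_{st}m_{ts}\ge1$. Like the ordinary triangle inequalities, they confine $x_0$ to an interval of positive length, whatever the values of $x_1$ and $x_2$. This exhibits the cells of both dimensions, and their closures, in one step.

The main theorem of \cite{HT} is stated as Theorem~\ref{thm:main} in \S\ref{sec:hull} and proved in \S\ref{sec:cells}. We quote three background theorems, due to Marquis, Cooper and Long, and Fock and Goncharov, and use no result of \cite{HT} or \cite{HLTT}. Two preparatory statements are known, and we include their short proofs. Proposition~\ref{prop:coords} is the parametrisation by $\mathcal{A}$--coordinates, whose use for this problem is due to \cite{HLTT}. Lemma~\ref{lem:bending} is the local convexity criterion of Tillmann and Wong~\cite{TW}, which goes back to Weeks~\cite{Weeks} in the hyperbolic case and was written in these coordinates in \cite{HLTT}. In \S\ref{sec:other}, which is not needed for the torus, we apply the linearisation to all punctured surfaces.

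\section{Ideal cell decompositions of surfaces}
\label{sec:ideal}

Throughout, $S=S_{g,n}$ is an oriented surface of genus $g$ with $n\ge1$ punctures and negative Euler characteristic. An \emph{ideal cell decomposition} of $S$ is a system $\Delta$ of disjoint, essential, pairwise non-isotopic arcs between punctures that cuts $S$ into discs. We work up to isotopy and view $\Delta$ as the set of its arcs, which are called \emph{edges}. If all the discs are triangles, then $\Delta$ is an \emph{ideal triangulation}.

On $S_{1,1}$ there are only ideal triangulations, which have three edges, and \emph{ideal quadrilations}, which have two. Removing any edge from a triangulation leaves a quadrilation. Each quadrilation lies in exactly two triangulations, one for each diagonal, and these are said to differ by a \emph{flip}. Given a triangulation, we may identify $S_{1,1}$ with $(\R^2\setminus\Z^2)/\Z^2$ so that its edges $e_0,e_1,e_2$ are represented by the vectors
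\[
\epsilon_0=(1,0),\qquad \epsilon_1=(0,1),\qquad \epsilon_2=(-1,-1).
\]
These vectors sum to zero. One of the two triangles lies to the left of all three oriented edges, and the other lies to their right.

\section{Convex hull constructions}
\label{sec:hull}

A marked \emph{properly convex projective structure} identifies $S$ with $\Omega/\Gamma$, where $\Omega$ is a bounded convex open set in an affine patch of $\R P^2$ and $\Gamma<\SL(3,\R)$ acts freely and properly discontinuously on $\Omega$. Structures are taken up to isotopy and projective equivalence. An element of $\SL(3,\R)$ is \emph{parabolic} if it is unipotent with a single Jordan block.

\begin{cited}[Marquis~\cite{Marquis}]
A properly convex projective structure on $S$ has finite volume if and only if the holonomy around each puncture is parabolic. In this case $\Omega$ is strictly convex and $\partial\Omega$ is $C^1$.
\end{cited}

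Let $\Teich(S)$ be the space of these finite-volume structures. There are two open convex cones in $\R^3$ over $\Omega$. Let $K$ be the one in which positively oriented triangles of $\Omega$ are spanned by positively oriented bases. A \emph{decoration} is a $\Gamma$--invariant choice of a non-zero vector in $\partial K$ over each parabolic fixed point, and so amounts to one positive scale factor per puncture. The space of decorated structures is denoted $\dTeich(S)$.

\begin{cited}[Cooper and Long~\cite{CL}]
Let $p\in\dTeich(S)$, and let $C$ be the closed convex hull of its decoration. Each ray from the origin in $K$ meets $\partial C$ exactly once, and remains in $C$ thereafter. The faces of $\partial C\cap K$ project to a $\Gamma$--invariant tiling of $\Omega$ by ideal polygons, which descends to an ideal cell decomposition $\Delta_p$ of $S$.
\end{cited}

In the notation of \cite{Penner,HT}, put
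\[
\Cell(\Delta)=\{p\mid \Delta_p=\Delta\},\qquad
\clCell(\Delta)=\{p\mid \Delta_p\subseteq\Delta\}.
\]
If $n=1$, a change of decoration only rescales $C$. For the once-punctured torus we therefore regard these sets as subsets of $\Teich(S_{1,1})$.

An \emph{ideal cell} is a closed ball with a closed subset of its boundary removed. An \emph{ideal cell decomposition} of moduli space is a locally finite partition such that the closure of each member is a union of members, and is an ideal cell having that member as its interior.

\begin{theorem}[Haraway and Tillmann]\label{thm:main}
As $\Delta$ runs through the ideal cell decompositions of $S_{1,1}$, the sets $\Cell(\Delta)$ form an ideal cell decomposition of $\Teich(S_{1,1})$. The cell $\Cell(\Delta)$ has closure $\clCell(\Delta)$, and its dimension is $6$ for a triangulation and $5$ for a quadrilation. The map $\Delta\mapsto\Cell(\Delta)$ is a bijection onto the set of cells and commutes with the action of the mapping class group. In particular, this group preserves the decomposition.
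\end{theorem}

We set up coordinates in \S\ref{sec:coords} and prove the theorem in \S\ref{sec:cells}.

\section{Flags and holonomy}
\label{sec:coords}

Fix an ideal triangulation $\Delta$ of $S$ and lift it to a triangulation $\widetilde\Delta$ of the universal cover. We write $ijk$ and $jil$ for the positively oriented triangles on the two sides of an oriented edge $ij$. Suppose that each vertex $i$ of $\widetilde\Delta$ carries a vector $V_i\in\R^3$ and a covector $v_i$ with $v_i(V_i)=0$. The \emph{edge parameters} and \emph{triangle parameters} of this family are
\[
a_{ij}=v_i(V_j),\qquad A_{ijk}=\det(V_i,V_j,V_k).
\]
The triple ratio of the triangle $ijk$ and the cross ratio of the oriented edge $ij$ are
\begin{equation}\label{eq:ratios}
\frac{a_{ij}\,a_{jk}\,a_{ki}}{a_{ji}\,a_{kj}\,a_{ik}}
\qquad\text{and}\qquad
\frac{a_{ik}\,A_{jil}}{a_{il}\,A_{ijk}}.
\end{equation}
They depend only on the flags $([V_i],[v_i])$ in $\R P^2$.

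\begin{cited}[Fock and Goncharov~{\cite[\S2]{FG07}}; see also \cite{CTT}]
Suppose that the flags are equivariant under a representation $\rho\colon\pi_1(S)\to\SL(3,\R)$ and that all the ratios \eqref{eq:ratios} are positive. Then $\rho$ is the holonomy of a properly convex structure on $S$ in which $\widetilde\Delta$ develops to a straight triangulation of $\Omega$ with vertices $[V_i]\in\partial\Omega$, and the lines $[v_i]$ support $\Omega$. Every point of $\Teich(S)$ arises in this way from its parabolic fixed points and their tangent lines, and the ratios embed $\Teich(S)$ in Euclidean space.
\end{cited}

A \emph{double decoration} of a point of $\Teich(S)$ consists of a decoration $(V_i)$ and a $\Gamma$--invariant choice of covectors $v_i$ that are positive on $K$ and vanish at $V_i$. The covectors add one more scale factor per puncture. All parameters of a double decoration are positive, by strict convexity and the choice of $K$, and they descend to $\Delta$.

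For an oriented edge $ij$, put
\[
\alpha=\frac{A_{jil}}{A_{ijk}+A_{jil}},\qquad
\beta=\frac{A_{ijk}}{A_{ijk}+A_{jil}},\qquad\text{so that}\quad \alpha+\beta=1.
\]
Then $\det(V_i,V_j,\alpha V_k+\beta V_l)=0$, so $\alpha V_k+\beta V_l$ is a linear combination of $V_i$ and $V_j$. Applying $v_j$ and $v_i$ gives the coefficients:
\begin{equation}\label{eq:relation}
\alpha V_k+\beta V_l
=\frac{\alpha a_{jk}+\beta a_{jl}}{a_{ji}}\,V_i
+\frac{\alpha a_{ik}+\beta a_{il}}{a_{ij}}\,V_j .
\end{equation}

\begin{proposition}[\cite{FG06,HLTT}]\label{prop:coords}
The parameters define a homeomorphism from the space of doubly decorated structures to the space of all assignments of positive numbers to the triangles and oriented edges of $\Delta$.
\end{proposition}

\begin{proof}
The map is continuous, since the invariant flag of a parabolic varies continuously with it. To construct the inverse, prescribe positive parameters and lift them to $\widetilde\Delta$. For one triangle $ijk$, choose a basis $V_i,V_j,V_k$ of determinant $A_{ijk}$. The three covectors are determined by their values on this basis. For an adjacent triangle $jil$, equation \eqref{eq:relation} forces $V_l$. Applying $v_i$, $v_j$ and $\det(V_i,V_j,\cdot)$ to that equation shows that this vector realises $a_{il}$, $a_{jl}$ and $A_{jil}$. The covector $v_l$ is then determined by its values on $V_i,V_j,V_l$.

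As the dual graph of $\widetilde\Delta$ is a tree, we obtain a family with the prescribed parameters, depending continuously on them. Any two such families differ by a unique element of $\SL(3,\R)$, so ours is equivariant under a representation $\rho$. The ratios \eqref{eq:ratios} are positive, and the theorem of Fock and Goncharov gives a properly convex structure with holonomy $\rho$. In each triangle $ijk$, the supporting covector $v_i$ is positive on both $V_j$ and $V_k$, so these vectors lie on the boundary of the same cone over $\Omega$. By connectedness all the vectors do. This cone is $K$ because the triangle parameters are positive, and each $v_i$ is positive on it.

It remains to see that the volume is finite. The holonomy around a puncture fixes some $V_i$ and $v_i$. It acts trivially on $\R V_i$ and on $\R^3/\ker v_i$ and has determinant one, so it equals $I+U$ with $U\ne0$ nilpotent. Choose $X\in K$ with $UX\neq0$. If $U^2=0$, then $K$ contains $X+mUX$ for all $m\in\Z$ and hence contains a line, contrary to proper convexity. So $I+U$ is parabolic, and the theorem of Marquis applies.
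\end{proof}

\section{Cells}
\label{sec:cells}

The \emph{bending} of the edge $e=ij$ is the sum of the coefficients on the right of \eqref{eq:relation}:
\begin{equation}\label{eq:bending}
B_e=\frac{\alpha a_{ik}+\beta a_{il}}{a_{ij}}+\frac{\alpha a_{jk}+\beta a_{jl}}{a_{ji}} .
\end{equation}
The name is taken from \cite{HT}, where the normalisation is different. Up to a positive factor, $B_e-1$ is the \emph{outitude} of \cite{HLTT}. The four vectors in \eqref{eq:relation} satisfy only one linear relation up to scale. Hence $B_e$ depends neither on the covectors nor on the orientation of $e$, and the edge obtained by flipping $e$ has bending $1/B_e$.

\begin{lemma}[\cite{TW,HLTT}]\label{lem:bending}
Let $\Delta$ be an ideal triangulation of $S$ and $p\in\dTeich(S)$. Then $\Delta_p\subseteq\Delta$ if and only if $B_e\ge1$ for all $e\in\Delta$, and in this case $\Delta_p=\{e\in\Delta\mid B_e>1\}$.
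\end{lemma}

Now let $\Delta=\{e_0,e_1,e_2\}$ be an ideal triangulation of $S_{1,1}$, oriented as in \S\ref{sec:ideal}, with indices in $\Z/3\Z$. The numbers $\alpha$ and $\beta$ are the same for all three edges. Write
\[
x_s\ \text{ for the parameter of } e_s,\qquad r_sx_s\ \text{ for the parameter of its reverse},
\]
and $B_s$ for its bending. Scaling the vectors by $\lambda$ and the covectors by $\mu$ multiplies the triangle parameters by $\lambda^3$ and the edge parameters by $\lambda\mu$. So each structure has a unique double decoration in which the two triangle parameters sum to $1$ and $x_2=1$. Proposition~\ref{prop:coords} thus identifies $\Teich(S_{1,1})$ with the set of pairs $(y,x_0)$, where
\[
y=(\alpha,r_0,r_1,r_2,x_1)\in Y=(0,1)\times\R_+^4
\qquad\text{and}\qquad x_0>0 .
\]

\begin{lemma}\label{lem:linear}
There are positive continuous functions $m_{st}$ of $(\alpha,r_0,r_1,r_2)$, for $s\ne t$, such that
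\[
x_sB_s=\sum_{t\neq s}m_{st}\,x_t
\qquad\text{and}\qquad m_{st}\,m_{ts}\ge1 .
\]
\end{lemma}

We first deduce the theorem from these two lemmata.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define continuous functions on $Y$ by
\[
f=\max\Big\{0,\ \frac{x_1-m_{12}x_2}{m_{10}},\ \frac{x_2-m_{21}x_1}{m_{20}}\Big\},
\qquad
g=m_{01}x_1+m_{02}x_2 .
\]
Since $1/m_{10}\le m_{01}$ and $1/m_{20}\le m_{02}$, we have
\[
f\le\max\{m_{01}x_1,\ m_{02}x_2\}<g .
\]
By Lemma~\ref{lem:linear}, $B_0-1$ has the sign of $g-x_0$, while $B_1$ and $B_2$ both exceed $1$ exactly when $x_0>f$, and are both at least $1$ exactly when $x_0\ge f$. Lemma~\ref{lem:bending} now gives, as subsets of $Y\times\R_+$,
\[
\Cell(\Delta)=\{f<x_0<g\},\qquad
\Cell(\Delta\setminus\{e_0\})=\{x_0=g\},\qquad
\clCell(\Delta)=\{f\le x_0\le g\}.
\]

The middle set is a graph over $Y$, and hence a properly embedded open $5$--cell. The map
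\[
(y,x_0)\longmapsto\Big(y,\ \frac{x_0-f}{g-f}\Big)
\]
is a homeomorphism from $\clCell(\Delta)$ to $Y\times[0,1]$ with the closed set $f^{-1}(0)\times\{0\}$ removed, and it takes $\Cell(\Delta)$ to $Y\times(0,1)$. So the closed set $\clCell(\Delta)$ is an ideal $6$--cell with dense interior $\Cell(\Delta)$. By definition, it is the union of $\Cell(\Delta)$ and the three sets $\Cell(\Delta\setminus\{e_s\})$. Since $\Delta$ was arbitrary and any of its edges can be labelled $e_0$, this accounts for all ideal cell decompositions of $S_{1,1}$.

The $6$--cells are open, so local finiteness need only be checked at a point $p\in\Cell(\Delta\setminus\{e_0\})$. Let $\Delta'$ be obtained by flipping $e_0$. Near $p$, the edges $e_1$ and $e_2$ have bending greater than $1$ in both $\Delta$ and $\Delta'$. The two diagonals have reciprocal bendings, so one of these is at least $1$. Hence $\clCell(\Delta)\cup\clCell(\Delta')$ is a neighbourhood of $p$.

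Finally, the cells are the fibres of $p\mapsto\Delta_p$, and none of these fibres is empty. So they partition $\Teich(S_{1,1})$ and $\Cell$ is a bijection. A mapping class $\phi$ changes the marking but not the convex hull, so $\Delta_{\phi\cdot p}=\phi(\Delta_p)$, and $\Cell$ commutes with $\phi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bending}]
For a triangle $\tau=ijk$ of $\widetilde\Delta$, let $\omega_\tau$ be the covector with value $1$ on $V_i$, $V_j$ and $V_k$. Applying it to \eqref{eq:relation} gives
\[
B_e-1=\beta\,\big(\omega_\tau(V_l)-1\big).
\]
If $\Delta_p\subseteq\Delta$, then each plane $\omega_\tau=1$ supports $C$. The ray through $V_i+V_j+V_k$ eventually stays in $C$, so $\omega_\tau\ge1$ on $C$. Hence $B_e\ge1$.

Conversely, suppose that all bendings are at least $1$. Let $h\colon K\to\R$ equal $\omega_\tau$ on the cone over $\tau$, for each $\tau$. For $\tau'=jil$, the covector $\omega_\tau-\omega_{\tau'}$ vanishes on $V_i$ and $V_j$ and is non-negative on $V_l$. Thus $h=\min(\omega_\tau,\omega_{\tau'})$ on the cone over $\tau\cup\tau'$. So $h$ is locally concave on the convex set $K$, hence concave, and therefore $h\le\omega_\tau$ on $K$ for every $\tau$. Approaching any decoration vector $V$ within the cone over an incident triangle, we find $\omega_\tau(V)\ge1$. It follows that the Euclidean triangles $V_iV_jV_k$ lie in $\partial C$. Together they meet every ray in $K$, so they cover $\partial C\cap K$. Two adjacent ones are coplanar exactly when their common edge has bending $1$.
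\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
In $\R^2$, the quadrilateral around $e_s$ has vertices $i=0$, $j=\epsilon_s$, $k=-\epsilon_{s-1}$ and $l=-\epsilon_{s+1}$. Since $k-j=\epsilon_{s+1}$ and $l-j=\epsilon_{s-1}$, formula \eqref{eq:bending} becomes
\[
B_s=\frac{\alpha\, r_{s-1}x_{s-1}+\beta\, r_{s+1}x_{s+1}}{x_s}
+\frac{\alpha\, x_{s+1}+\beta\, x_{s-1}}{r_sx_s}.
\]
So the first claim holds with
\[
m_{s,s+1}=\frac{\alpha}{r_s}+\beta r_{s+1},\qquad
m_{s+1,s}=\alpha r_s+\frac{\beta}{r_{s+1}},
\]
and
\[
m_{s,s+1}\,m_{s+1,s}
=\alpha^2+\beta^2+\alpha\beta\Big(r_sr_{s+1}+\frac1{r_sr_{s+1}}\Big)
\ge(\alpha+\beta)^2=1.\qedhere
\]
\end{proof}

\section{The thrice-punctured sphere and other surfaces}
\label{sec:other}

The linearity in Lemma~\ref{lem:linear} is not special to the torus. We use it to reprove the following result, which is due to \cite{HT} for $S_{0,3}$ and to \cite{HLTT} in general. The subdivision of polygons from a single corner is borrowed from \cite{HLTT}.

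\begin{theorem}\label{thm:general}
For every ideal cell decomposition $\Delta$ of $S$, the set $\Cell(\Delta)\subset\dTeich(S)$ is an open cell. Its codimension is the number of edges needed to complete $\Delta$ to an ideal triangulation.
\end{theorem}

As before, it follows that $\Cell$ is a bijection onto the set of cells and commutes with the mapping class group.

\begin{proof}
Choose a corner in each polygon of $\Delta$, and add all diagonals from that corner to obtain an ideal triangulation $\Delta_*$. Orient the diagonals away from the chosen corners, and orient the edges of $\Delta$ arbitrarily. Write $x_e$ for the parameter of $e\in\Delta_*$ and $r_ex_e$ for that of its reverse.

View $\Delta$ as a connected graph whose vertices are the punctures, and fix a spanning tree and an edge $e_0\in\Delta$. There is a unique way to scale the covectors so that $r_e=1$ on the tree and $x_{e_0}=1$. Let $y$ be the list of the triangle parameters and the remaining ratios, which ranges over an open orthant $Y$. By Proposition~\ref{prop:coords}, $y$ and the $x_e$ with $e\ne e_0$ are coordinates on $\dTeich(S)$. For fixed $y$ and $e=ij$,
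\[
L_e:=x_eB_e=\alpha a_{ik}+\beta a_{il}+\frac{\alpha a_{jk}+\beta a_{jl}}{r_e}
\]
is a linear combination, with positive coefficients, of the $x$--coordinates of the four sides of the quadrilateral around $e$.

\emph{Solving the equations $B_e=1$ on the diagonals.} In a polygon with $q$ diagonals, let $z_0,\dots,z_{q+1}$ be the parameters of the oriented edges leaving the chosen corner, in anticlockwise order. The equations are
\[
z_s=\alpha_sz_{s+1}+\beta_sz_{s-1}+c_s\qquad(1\le s\le q),
\]
where $\alpha_s,\beta_s>0$ and $\alpha_s+\beta_s=1$. Each of $z_0$, $z_{q+1}$ and $c_s$ is a positive linear combination of some of the $x_e$ with $e\in\Delta$. If these data vanish, then $z=0$ by the maximum principle. So the system always has a unique solution. If the data are positive, then the minimum of $z$ is attained at $s=0$ or $s=q+1$, and the solution is positive.

Thus each $x\in\R^\Delta$ has a unique extension $\hat x\in\R^{\Delta_*}$ with $L_e(\hat x)=\hat x_e$ on all diagonals. It is linear in $x$, continuous in $y$, and positive when $x$ is. The formula $(N_yx)_e=L_e(\hat x)$ for $e\in\Delta$ therefore defines a non-negative square matrix $N_y$. By Lemma~\ref{lem:bending}, $\Cell(\Delta)$ is homeomorphic with
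\[
P=\{(y,x)\in Y\times\R^\Delta\mid x_{e_0}=1,\ x>0,\ N_yx>x\},
\]
where inequalities are read in each coordinate. The fibres of $P\to Y$ are open convex polyhedra.

\emph{The fibres are non-empty.} By the Perron--Frobenius theorem, the non-negative matrix $N_y$ has an eigenvector $x\ge0$, with eigenvalue $\lambda$ say. Then $L_e(\hat x)$ equals $\lambda\hat x_e$ on $\Delta$ and $\hat x_e$ on the diagonals. If $\hat x$ vanished on one edge, it would vanish on all edges of the adjacent triangles, and so everywhere by connectedness. Hence $\hat x>0$, and we may assume $x_{e_0}=1$. In the corresponding structure, every bending is $\lambda$ or $1$. But for an oriented edge $ij$ with the least parameter, the first fraction in \eqref{eq:bending} is at least $1$ and the second is positive. So $\lambda>1$ and $(y,x)\in P$.

\emph{The set $P$ is a cell.} It is open in $Y\times\{x_{e_0}=1\}$ and has non-empty convex fibres, so a partition of unity gives a continuous section $\sigma$. In terms of $w=x-\sigma(y)\in\R^{|\Delta|-1}$, it is defined by $\nu_y(w)<1$, where $\nu_y$ is the maximum of $0$ and finitely many linear forms that depend continuously on $y$. The map $(y,w)\mapsto\big(y,w/(1-\nu_y(w))\big)$ is a homeomorphism from $P$ to $Y\times\R^{|\Delta|-1}$, with inverse $(y,w)\mapsto\big(y,w/(1+\nu_y(w))\big)$. The codimension is $|\Delta_*|-|\Delta|$.
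\end{proof}

\section{Conclusion}

For a hyperbolic structure, the covectors can be taken to be dual to the vectors under the Minkowski form. Then all ratios $r_e$ equal $1$, and the $x_e$ are the squares of Penner's lambda lengths~\cite{Penner}. On the once-punctured torus all weights $m_{st}$ then equal $1$, and the convexity conditions are the ordinary triangle inequalities for $x_0,x_1,x_2$. Deforming to a projective structure changes the weights, but no product $m_{st}m_{ts}$ can drop below its hyperbolic value. This is why the classical tessellation persists.

\end{document}
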